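\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[Curves with constrained curvature in variable negative curvature]{Spaces of curves with constrained curvature on surfaces of variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a complete simply connected surface of Gaussian curvature $K\le-1$. We study the space of curves on $S$ with prescribed unit tangents at both ends and geodesic curvature in an interval $(\ka_1,\ka_2)$. It is empty or contractible if both bounds lie in $[-1,1]$, and its components are contractible if one of them does. Suppose further that $K\ge-b^2$ and that $\nabla K$ obeys an explicit bound. Then the components are contractible if $[\ka_1,\ka_2]$ is disjoint from $[-b,b]$. If $(\ka_1,\ka_2)$ contains $[-b,b]$, they are contractible with at most one exception, which is a homotopy sphere. For nearly constant $K$, the bound on $\nabla K$ is optimal for disjoint intervals and for symmetric ones.
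\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix two unit vectors $u,v$ tangent to an oriented Riemannian surface $S$. Let $\cC_{\ka_1}^{\ka_2}(u,v)$ be the space of immersed $C^r$ curves ($2\le r<\infty$) which leave in the direction $u$, arrive in the direction $v$, and have geodesic curvature in $(\ka_1,\ka_2)$. Its homotopy type has been studied on surfaces of constant curvature, by methods which depend on their homogeneity. Here we treat variable negative curvature.

Lifting curves to the universal cover reduces the problem to simply connected surfaces. Accordingly, $S$ will be smooth, complete and simply connected, with Gaussian curvature $K\le-1$. Let $M\cong S\times\R$ be the universal cover of the unit tangent bundle $UTS$. Once $u$ has been lifted to $M$, each curve determines a lift of $v$. This splits $\cC_{\ka_1}^{\ka_2}(u,v)$ into closed-open \emph{canonical subspaces}, one for each lift.

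For $K\equiv-1$, Saldanha and Z\"uhlke \cite{SZ} proved that the whole space is empty or contractible when $(\ka_1,\ka_2)\subset[-1,1]$. When the interval is disjoint from $[-1,1]$, they proved the same for each canonical subspace. For intervals containing $[-1,1]$, they conjectured that the canonical subspaces are contractible apart from finitely many spheres. We extend all three statements to variable curvature.

\begin{mainthm}\label{A}
Let $K\le-1$ and $-\infty\le\ka_1<\ka_2\le+\infty$.
\begin{enumerate}
\item[(a)] If $(\ka_1,\ka_2)\subset[-1,1]$, then $\cC_{\ka_1}^{\ka_2}(u,v)$ is empty or contractible.
\item[(b)] If $\ka_1$ or $\ka_2$ lies in $[-1,1]$, then every component of $\cC_{\ka_1}^{\ka_2}(u,v)$ is contractible.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Let $-b^2\le K\le-1$ and $b<|\ka_i|<\infty$, and set
\[
\theta_i=\sup_S\frac{2|\ka_i|\,|\nabla K|}{3(K+\ka_i^2)}\qquad(i=1,2).
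\]
\begin{enumerate}
\item[(a)] Suppose that $b<\ka_1<\ka_2$, that $\theta_1\le1$, and that
\begin{equation}\label{E:hyp}
\frac{\ka_2(b^2+\theta_2)}{\ka_2^2+\theta_2}\le\frac{\ka_1(1-\theta_1)}{\ka_1^2-\theta_1}.
\end{equation}
Then infinitely many canonical subspaces are empty, infinitely many are nonempty, and the nonempty ones are contractible.
\item[(b)] Suppose that $\ka_1<-b$, $b<\ka_2$ and $\theta_1,\theta_2\le1$. Then all canonical subspaces are contractible with at most one exception, which is homotopy equivalent to a sphere. Spheres of arbitrarily large dimension occur as $v$ varies.
\end{enumerate}
\end{mainthm}

If $K\equiv-1$, then $\theta_i=0$ and the gradient hypotheses hold automatically. The contractibility results of \cite{SZ} follow, by increasing unions in the limiting cases, and so does its conjecture. (A single infinite bound can then be removed by normal translation \cite[\S1]{SZ}; for two, see \cite{Smale}.) Since $\theta_i=O(1/|\ka_i|)$ when $K$ and $\nabla K$ are bounded, we also get the following. \emph{On every closed oriented surface of negative curvature, each component of $\cC_{\ka_1}^{\ka_2}(u,v)$ is contractible or a homotopy sphere as soon as $-\ka_1$ and $\ka_2$ are finite and large enough.}

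One would like to drop the hypothesis on $\nabla K$ from Theorem~\ref{B}. This is impossible, and even the constants cannot be improved.

\begin{mainthm}\label{C}
Let the bounds be finite, with either $1<\ka_1<\ka_2$ or $\ka_2=-\ka_1>1$. Let $\beta_0$ be the largest $\beta$ for which the hypotheses of Theorem~\ref{B} hold with $b=1$ and $\theta_i=2|\ka_i|\beta/(3\ka_i^2-3)$. For all $\beta>\beta_0$ and $\eps>0$ there is a complete metric on the plane with $-1-\eps\le K\le-1$ and $|\nabla K|\le\beta$ for which some nonempty canonical subspace is not contractible. In the symmetric case it can be taken not to be homotopy equivalent to a sphere either.
\end{mainthm}

In the symmetric case $\beta_0=\frac32(\ka_2-\ka_2^{-1})$. If instead $\beta<\beta_0$, then Theorem~\ref{B} applies for small $\eps$. We do not count the components in Theorem~\ref{A}(b), and Theorem~\ref{B} leaves out bounds with $1<|\ka_i|\le b$.

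\subsection*{Related results}
The study of components in the Euclidean plane goes back to Dubins \cite{Dubins}; see \cite{AR,SZ1}. On flat surfaces, Saldanha and Z\"uhlke \cite{SZ2} showed that each component is contractible or a homotopy sphere. That theorem and \cite{SZ} are the closest earlier results, and our zigzags play the role of the critical curves of \cite{SZ2}. For the round sphere see \cite{Saldanha,Zhou}. In variable curvature, the work of Chitour and Sigalotti \cite{CS,SC} concerns nonemptiness.

Several ideas are borrowed. Appending loops to gain flexibility is a device of \cite{Saldanha}. Envelopes and variations of switching times come from control theory \cite{AG,Sussmann}, and Morse theory for an arrival time from \cite{Uhlenbeck}. The minima of \S\ref{S:one} descend from the medians of \cite{SZ}, and the vanishing of the homotopy groups of a topological semilattice is classical \cite{Taylor}.

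\subsection*{Outline of the sections}
In \S\ref{S:basic} we identify the singular points of the endpoint map, called zigzags. Their Morse indices are computed in \S\ref{S:env}. In \S\ref{S:morse} we show that the homotopy type changes only when $v$ crosses the endpoint of a zigzag, and then by a cell. Theorem~\ref{B} is proved in \S\S\ref{S:disjoint}--\ref{S:contains}, Theorem~\ref{A} in \S\ref{S:one} (which needs only \S\ref{S:basic}), and Theorem~\ref{C} in \S\ref{S:sharp}.

\section{Basic definitions and results}\label{S:basic}

Until \S\ref{S:one} the bounds are finite, and $\ka_0=\frac12(\ka_1+\ka_2)$. We identify a curve with a lift to $M$ of its unit tangent. Fix $u\in M$, and write $\cC(v)$ for the canonical subspace of curves from $u$ to $v\in M$. It is a Banach manifold, so it suffices to find its weak homotopy type \cite[Thm.~15]{Palais}. We may restrict to curves of constant speed.

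Let $X$ generate the geodesic flow and $V$ the rotation of the fibers, and let $H=[V,X]$. Then $[V,H]=-X$ and $[X,H]=KV$. The orbits of $X_\sigma=X+\sigma V$ are the curves of constant curvature $\sigma$; we put $X_\infty=V$.

\begin{dfn}[admissible curves]
Let $\cB$ be the convex set of \emph{controls} $\omega=(L,\ka)$, where $L>0$, $\ka\in L^\infty[0,1]$ and $\ka_1\le\ka\le\ka_2$, with the weak-$*$ topology. A pair $(w,\omega)\in M\times\cB$ defines an \emph{admissible curve} by $\dot\ga=LX_\ka$, $\ga(0)=w$. Its endpoint is denoted by $E$. The curve is \emph{strict} if $\ka_1<\ka<\ka_2$ almost everywhere. It is \emph{nonsingular} if the vectors $dE(\omega'-\omega)$, $\omega'\in\cB$, fill a neighborhood of $0$.
\end{dfn}

The topology is that of uniform convergence in $M$. Restriction and concatenation, followed by reparametrization with constant speed, are continuous. Curves whose initial points and lengths range over compact sets form a compact metrizable space. The map $E$ is smooth for the norm topology, and its derivatives are locally bounded and weak-$*$ continuous. In particular, nonsingularity is an open condition.

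\begin{dfn}[zigzags]
A \emph{zigzag} is an admissible curve carrying a nonzero solution of the Jacobi equation
\begin{equation}\label{E:jacobi}
\phi''+(K+\ka^2)\phi=0
\end{equation}
(with respect to arc-length $s$) such that $\ka=\ka_1$ where $\phi>0$ and $\ka=\ka_2$ where $\phi<0$. The interior zeros of $\phi$ are its \emph{switches}. It is \emph{ordinary} if it has a switch and $\phi$ vanishes at neither end.
\end{dfn}

\begin{lem}[singular curves]\label{L:sing}
The singular curves are exactly the zigzags. In particular, a curve with a strict or nonsingular subarc is nonsingular.
\end{lem}
\begin{proof}
Transport a covector $p$ at the endpoint along the curve by the linearized flow. Put $\phi=p(V)$ and $h=p(X_\ka)$. The bracket relations give
\[
\phi'=-p(H),\qquad p(X)'=-\ka\phi',\qquad\phi''+(K+\ka^2)\phi=\ka h.
\]
If the speed is multiplied by $1+\delta\lambda$ and the curvature changes by $\delta\ka$, then
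\begin{equation}\label{E:var}
p(\delta E)=\int(h\,\delta\lambda+\phi\,\delta\ka)\,ds.
\end{equation}
By separation, the curve is singular if and only if some $p\ne0$ is nonnegative on all $dE(\omega'-\omega)$. This means that $\int h=0$, that $\ka=\ka_1$ where $\phi>0$, and that $\ka=\ka_2$ where $\phi<0$. Then $h=p(X)+\min_i\ka_i\phi$ is Lipschitz with derivative zero, so $h\equiv0$. Also $\phi\not\equiv0$, as $p\ne0$. Conversely, a zigzag determines such a $p$ through $p(V)=\phi$, $p(H)=-\phi'$, $p(X)=-\ka\phi$.
\end{proof}

Along a zigzag, therefore,
\begin{equation}\label{E:p}
p(X_\sigma)=(\sigma-\ka)\phi\ge0\qquad(\ka_1\le\sigma\le\ka_2).
\end{equation}

\begin{lem}[moving the endpoint]\label{L:move}
Let $\cK$ be a compact set of nonsingular curves. There is $\delta>0$ such that, for $\ga$ near $\cK$ and $y$ within $\delta$ of $E(\ga)$, one can continuously choose a nonsingular curve $\Lambda(\ga,y)$ from $\ga(0)$ to $y$, with $\Lambda(\ga,E(\ga))=\ga$. Its control is a convex combination, with continuous coefficients, of that of $\ga$ and of finitely many fixed smooth controls with curvature in $(\ka_1,\ka_2)$.
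\end{lem}
\begin{proof}
Identify $M$ with $\R^3$, and take small spanning vectors $e_0,\dots,e_3$ with sum zero. Smooth controls with curvature in $(\ka_1,\ka_2)$ are dense in $\cB$. So, locally and then by a partition of unity, we find convex combinations $\omega_i(\ga)$ of finitely many of them with $dE(\omega_i-\omega)=e_i$. Write $x\in\R^3$ as $\sum x_ie_i$ with $\min x_i=0$, and put $\omega_x=\omega+\sum x_i(\omega_i-\omega)$. On the ball of radius $2\delta$, the map $x\mapsto E(\omega_x)-E(\omega)-x$ has Lipschitz constant $O(\delta)$. The contraction principle solves $E(\omega_x)=y$ continuously.
\end{proof}

Let $\cR(v)$ be the space of nonsingular curves from $u$ to $v$. A \emph{test path} $c\colon\R\to M$ is a smooth unit-speed curve with curvature in $(\ka_1,\ka_2)$. Given $c$, put
\[
\cX=\{(\ga,t):\ga\text{ is admissible from $u$ to $c(t)$}\},\qquad\cX_a=\{t<a\}.
\]
We call $t$ the \emph{level}.

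\begin{lem}[comparison of spaces]\label{L:compare}\
\begin{enumerate}
\item[(a)] The inclusion $\cC(v)\to\cR(v)$ is a weak equivalence.
\item[(b)] Appending $c|_{[t,a]}$ is a weak equivalence $\cX_a\to\cR(c(a))$.
\item[(c)] Let $c(0)=v$. A compact family in $\cR(v)$ factors up to homotopy through $\cR(v')$, whenever $t<0$ is close enough to $0$ and $v'$ is close enough to $c(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\varrho$ be a smooth probability density supported in $(0,1)$. Let $A_\eps$ replace $\ka(x)$ by $(1-\eps)\int\ka((1-\eps)x+\eps y)\varrho(y)\,dy+\eps\ka_0$. For small $\eps>0$, the homotopy $\Lambda(A_\eps\ga,v)$ moves a compact family in $\cR(v)$ to one which is continuous in $\cC(v)$. On a subfamily continuous in $\cC(v)$, it is a homotopy in $\cC(v)$.

(b) Appending arcs of $c$ deformation retracts $\cX_a\cup(\cR(c(a))\times\{a\})$ onto its second piece. A compact family in this union is pushed into $\cX_a$ by using $\Lambda$ to lower levels near $a$.

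(c) Deform $\ga$ to $\Lambda(\ga,c(t))$ followed by $c|_{[t,0]}$. Then move the junction to $v'$, applying Lemma~\ref{L:move} to both pieces.
\end{proof}

Assume now the hypotheses of Theorem~\ref{B}(a) or (b). A counterclockwise geodesic circle of radius $\rho$ has curvature in $[\coth\rho,b\coth b\rho]$. We fix $\rho$ so that this interval lies in $(\ka_1,\ka_2)$. In case (b), any large $\rho$ will do. In case (a), \eqref{E:hyp} gives $b^2/\ka_2\le1/\ka_1$, so we may take $\ka_1<\coth\rho<\ka_2/b$. The lifts to $M$ of these circles, traversed indefinitely, are test paths. We call them \emph{coils}. They are the orbits of a smooth flow.

\begin{lem}[appending circles]\label{L:coil}
Let $c$ be a coil. For large $T$, the space $\cR(c(T))$ is nonempty, and a given compact family in $\cR(c(0))$ becomes nullhomotopic in it after appending $c|_{[0,T]}$.
\end{lem}
\begin{proof}
Describe a point of $M$ by the center $o$ of its circle and its lifted angular position $\vartheta$, measured in a global frame. Write $c(T)=(o_*,\vartheta_T)$. Given $y=(o,\vartheta)$, let the angle increase uniformly to $\vartheta_T$ while the center moves along the geodesic to $o_*$, starting and ending at rest. The point at distance $\rho$ from the center traces a curve $\beta_y$ from $y$ to $c(T)$. As $T\to\infty$, its curvature approaches that of the circles, uniformly for $y$ in a compact set. So $\beta_y$ is strict for large $T$. Also $\beta_{c(0)}=c|_{[0,T]}$. Now contract the family linearly in $\cB$, appending $\beta_{E(\ga)}$ to each curve $\ga$ of the homotopy.
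\end{proof}

\section{Envelopes and the index of a zigzag}\label{S:env}

A \emph{half-circle} is an arc of constant curvature $\ka$ carrying a solution $\phi$ of \eqref{E:jacobi} which is positive inside and zero at the ends. The arcs between consecutive switches of a zigzag are half-circles. If $K\ge-b^2$ and $|\ka|>b$, every unit vector starts a half-circle, of length at most $\pi/\sqrt{\ka^2-b^2}$. Write $q=K+\ka^2$, let $K_n$ be the derivative of $K$ along the left normal, and let $A,A'$ be the values of $|\phi'|^3$ at the two ends.

\begin{lem}[envelopes]\label{L:env}
Include a half-circle in a one-parameter family of curves of curvature $\ka$, with normal variation a nonzero multiple of $\phi$. Near its ends, the zeros of the normal variation trace two immersed curves in $M$, the \emph{envelopes}. They are tangent to $X_\sigma$ and $X_{\sigma'}$, where $\sigma,\sigma'\in\R P^1\setminus\{\ka\}$ and
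\begin{equation}\label{E:env}
\frac{A}{\ka-\sigma}+\frac{A'}{\ka-\sigma'}=\int\big(\tfrac32\ka q-K_n\big)\phi^3\,ds.
\end{equation}
\end{lem}
\begin{proof}
In Fermi coordinates the metric is $G^2ds^2+dr^2$, with $G_{rr}=-KG$, and with $G=1$, $G_r=-\ka$ on $r=0$. The graph $r=f(s)$ has curvature
\[
\frac{Gf''-G_sf'-2G_rf'^2-G^2G_r}{(G^2+f'^2)^{3/2}}.
\]
Up to second order in $f$, this equals
\[
\ka+f''+qf+2\ka ff''+\tfrac12\ka f'^2+(\tfrac12K_n+\ka q)f^2.
\]
For the family $f=\eps\phi+\eps^2\psi+\cdots$ we obtain
\[
\psi''+q\psi=\ka q\phi^2-\tfrac12\ka\phi'^2-\tfrac12K_n\phi^2.
\]
Multiply by $\phi$ and integrate, using $\int\phi\phi'^2=\frac12\int q\phi^3$. The sum of the values of $2|\phi'|\psi$ at the ends then equals the right side of \eqref{E:env}. Finally, a zero of $\partial_\eps f$ moves in $M$ with velocity
\begin{equation}\label{E:vel}
\phi'\,\big(V-2\psi\,\phi'^{-2}X_\ka\big),
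\end{equation}
so $1/(\ka-\sigma)=2\psi/\phi'^2$, and likewise for $\sigma'$.
\end{proof}

\begin{lem}[neutral curvature]\label{L:neutral}
Assume the hypotheses of Theorem~\ref{B}(a) or (b), and let $\ka=\ka_i$. For each half-circle, \eqref{E:env} can be written as
\begin{equation}\label{E:neutral}
\frac{A}{\ka-\sigma}+\frac{A'}{\ka-\sigma'}=\frac{A+A'}{\ka-\nu},\qquad\nu=\frac{\ka(\bar k+e)}{\ka^2+e},
\end{equation}
where $1\le\bar k\le b^2$ and $|e|\le\theta_i$. The map $\sigma\mapsto\sigma'$ fixes $\ka$ and $\nu$ and exchanges the two arcs of $\R P^1$ between them.
\end{lem}
\begin{proof}
Put $W=3\int\phi\phi'^2=\frac32\int q\phi^3$. Then
\[
A+A'=-\int(\phi'^3)'=3\int q\phi\phi'^2=W(\ka^2-\bar k),
\]
where $\bar k$ is a weighted mean of $-K$. The right side of \eqref{E:env} is $W(\ka^2+e)/\ka$, where $e=-\ka W^{-1}\int K_n\phi^3$ satisfies $|e|\le\theta_i$. Moreover $\theta_i<\ka_i^2$; in case (a) this follows for $i=2$ from $\theta_2/\ka_2^2\le\theta_1/\ka_1^2$. This gives \eqref{E:neutral}. In the coordinate $1/(\ka-\sigma)$, the map is affine and decreasing.
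\end{proof}

Note that $\nu/\ka<1$, and that $\nu/\ka$ increases with $\bar k$ and with $e$.

Let $z$ be a zigzag with $k\ge1$ switches. Let $E_k$ be its endpoint as a function of the lengths $l_0,\dots,l_k$ of its arcs. The image of $dE_k$ is $\ker p$: it is contained there because $h=0$, and the last two partial derivatives are independent. So $Q=p\circ d^2E_k$ is a well-defined quadratic form on the $(k-1)$-dimensional space $\ker dE_k$. We call $z$ \emph{nondegenerate} if $Q$ is, and the \emph{index} of $z$ is that of $Q$.

If $z$ is nondegenerate, the Morse lemma with parameters puts $E_k$ in the form $(y,\xi)\mapsto(y,\frac12Q(\xi))$, $y\in\R^2$. The critical values form a smooth surface tangent to $\ker p$, the \emph{sheet} of $z$. At a nearby critical point, $h=0$ on each arc and $\phi=0$ at each junction, so the critical points are parametrized by $(l_0,l_k)$. When $z$ is ordinary, they are the nearby zigzags with the same initial vector.

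Let $\sigma_1$ be the curvature of the first arc of $z$. For $1\le j<k$, obtain $\sigma_{j+1}$ from $\sigma_j$ by applying \eqref{E:env} to the $j$-th half-circle.

\begin{lem}[index]\label{L:index}
If none of $\sigma_2,\dots,\sigma_k$ equals $\ka_1$ or $\ka_2$, then $z$ is nondegenerate. Its index is the number of these which lie in $(\ka_1,\ka_2)$.
\end{lem}
\begin{proof}
The case $k=1$ is trivial. Suppose the result known for $z$ truncated at the switch $j+1$, with form $Q_j$. Near that switch, write its sheet as $\{f=0\}$, with $df=p$ and $f\circ E_j=\frac12Q_j(\xi)$. Let $Y$ and $Y'$ be the fields $X_{\ka_i}$ followed before and after the switch.

The sheet is ruled by orbits of $Y$, parametrized by $l_0$. Their normal variation is nonzero and vanishes at the switches. By induction and Lemma~\ref{L:env}, their terminal envelope is tangent to $X_{\sigma_{j+1}}=\alpha Y+\alpha'Y'$. Along this envelope the sheet is tangent to both $Y$ and $Y'$, so $Y'f=0$ there. Hence
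\[
\alpha\,YY'f+\alpha'\,Y'Y'f=0.
\]
Along the arc of $Y$, $df$ is a positive multiple of $p$, so $YY'f<0$ by \eqref{E:p}. Thus $Y'Y'f$ is nonzero, and it is positive exactly when $\alpha\alpha'>0$, that is, when $\sigma_{j+1}\in(\ka_1,\ka_2)$.

Take coordinates $(x,x')$ centered at the switch, with $Y'=\partial_x$. The next arc changes only $x$, so $\ker dE_{j+1}$ is parametrized by $(\xi,x)$. On it, to second order, $f=p(x')+\frac12(Y'Y'f)x^2$. Therefore $Q_{j+1}=Q_j(\xi)-(Y'Y'f)x^2$.
\end{proof}

\section{Crossing the front}\label{S:morse}

The \emph{front} $\Phi\subset M$ consists of $u$ and the endpoints of all zigzags from $u$.

Let $c$ be a test path, and let $z\in\cX$ be an ordinary zigzag with $k$ switches. By \eqref{E:p}, $p(\dot c)>0$. So the elements of $\cX$ obtained by slightly changing the lengths of the arcs of $z$ form a $(k-1)$-manifold $F$. The level $t|_F$ has a critical point at $z$, with Hessian $Q/p(\dot c)$. The zigzags in $\cX$ near $z$ are exactly the nearby critical points of $t|_F$. In particular, $z$ is isolated among them if it is nondegenerate.

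\begin{lem}[local model]\label{L:local}
There are a neighborhood $N$ of $z$ and a homotopy $H_\tau\colon N\to\cX$ from the inclusion to a map into $F$. It fixes the points of $F$ and strictly lowers the level of all other points.
\end{lem}
\begin{proof}
Choose small disjoint intervals $I_j\subset[0,1]$ about the switches, on which $\phi'\ne0$. Given $(L,\ka)$ near $z$, let $\bar\ka$ take the values $\ka_1,\ka_2$ in the same order as $z$, with one jump $s_j$ in each $I_j$, placed so that $\int_{I_j}\bar\ka=\int_{I_j}\ka$.

Take bump functions $\chi_1,\chi_2$ supported in the last two arcs, away from the $I_j$. Consider the curve with curvature $\ka+\tau(\bar\ka-\ka)$ and speed $L(1+\mu_1\chi_1+\mu_2\chi_2)$. At $z$, the vectors $\partial_{\mu_1}E,\partial_{\mu_2}E,\dot c$ form a basis. So the equation $E=c(t)$ determines $\mu_1,\mu_2,t$ continuously, and this defines $H_\tau$.

Apply \eqref{E:var} to the covector which annihilates the $\partial_{\mu_i}E$ and equals $1$ on $\dot c$. It gives $\partial_\tau t=\int_0^1\psi\,(\bar\ka-\ka)$, where $\psi$ is $C^1$-close to a positive multiple of $\phi$. Off the $I_j$, the integrand is negative wherever $\ka\ne\bar\ka$. On $I_j$ we may replace $\psi$ by $\psi-\psi(s_j)$ without changing the integral. As $\psi$ is strictly monotone there in the same sense as $\phi$, the same sign is obtained.
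\end{proof}

\begin{prp}[crossing the front]\label{P:morse}
Let $K\ge-b^2$ and $|\ka_i|>b$. Assume one of the following.
\begin{enumerate}
\item[(i)] Admissible curves from $u$ ending in any given compact set have bounded length.
\item[(ii)] The same holds for zigzags from $u$, and every zigzag with two switches has index $1$.
\end{enumerate}
Then $\Phi$ is closed, and for each test path $c$ and $a<a'$:
\begin{enumerate}
\item[(a)] If $c([a,a'))$ misses $\Phi$, then $\cX_a\to\cX_{a'}$ is a weak equivalence.
\item[(b)] Suppose that $c((a,a'))$ misses $\Phi$, that $c(a)\ne u$, and that all zigzags from $u$ to $c(a)$ are ordinary and nondegenerate. Then, up to weak equivalence, $\cX_{a'}$ is obtained from $\cX_a$ by attaching one cell for each of them, of dimension equal to its index.
\item[(c)] The homotopy type of $\cC(v)$ is locally constant on $M\setminus\Phi$.
\end{enumerate}
\end{prp}
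\begin{proof}
Closedness follows from compactness. The main point is the following claim.

\emph{Fix $j$, a level $t_0\in[a,a')$, and a neighborhood $N\subset\cX$ of the zigzags at that level. There is $\delta>0$ such that every family in $\cX_{t_0+\delta}$, indexed by a compact polyhedron of dimension at most $j$, can be deformed into $\cX_{t_0-\delta}\cup N$ without raising levels or moving zigzags.}

Steps 1 and 2 deal with long curves and are needed only under (ii).

\emph{Step 1.} Choose $R$ so that every zigzag of length $R$ has at least two switches. The \emph{windows} of a long curve are its last $j+1$ consecutive subarcs of length $R$. For levels within $1$ of $t_0$, all windows belong to a fixed compact set $\mathcal W$. We find a compact set $\cK_0$ of nonsingular curves such that each nonsingular $w\in\mathcal W$ can be joined to the interior of $\cK_0$, with fixed ends, through nonsingular curves of length less than $2R$.

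Let $w_0\in\mathcal W$ be singular, and choose a subarc with exactly two switches. For $w$ near $w_0$, multiply the speed by $\lambda_0,\lambda_1,\lambda_2$ on the three corresponding intervals, and replace $\ka$ by $\ka+y(\ka_0-\ka)$ on them. The endpoint is a smooth function of $(\lambda,y)$, which depends continuously on $w$ in the $C^2$ topology. At $w_0$ it is a submersion, since $p(\partial_yE)>0$ by \eqref{E:var}. So its fiber through the initial values is a curve $x\mapsto(\lambda_w(x),y_w(x))$, with $y_w(0)=0$.

For $w_0$ we have $y'(0)=0$ and $p(\partial_yE)\,y''(0)=-Q(\lambda'(0))>0$. Thus $y_w''$ has a positive lower bound on a fixed interval, for all $w$ near $w_0$. In one of the two directions, $y_w$ is therefore positive and reaches a fixed positive value. The resulting curves lie in a compact set of nonsingular curves. Finitely many such neighborhoods cover the singular part of $\mathcal W$, and the remainder is compact and nonsingular. This gives $\cK_0$.

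\emph{Step 2.} Let $R_1>(j+1)R$ exceed the lengths of all zigzags in $\cX$ with $|t-t_0|\le1$. Consider the members of the family with $|t-t_0|\le\frac12$ and length at least $R_1+1$. They are nonsingular. Move their curvatures slightly toward $\ka_0$ and restore their endpoints by $\Lambda$, using a cutoff on the parameter space. They become strict, so all their windows are nonsingular.

The path which Step 1 gives for one window extends to nearby windows. Indeed, move the control of the nearby window linearly to the given one and then along the path, keeping its initial point and restoring its endpoint by $\Lambda$.

Cover the parameters under consideration by small open sets forming $j+1$ collections, each of pairwise disjoint sets. The open stars in the barycentric subdivision of a fine triangulation will do. Choose cutoffs supported in these sets, with maximum $1$ at each such parameter. Over the sets of the $i$-th collection, deform the $i$-th window as far as the cutoff prescribes. These deformations involve disjoint subarcs, so they can be performed together.

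We obtain a constant $R_2$, independent of the family, with this property. Each curve with $|t-t_0|\le\frac12$ now has length at most $R_2$, or else its terminal arc of length $R_2$ contains a member of $\cK_0$. Under (i), the first alternative holds from the start.

\emph{Step 3.} Take an open neighborhood $N'$ of the zigzags at level $t_0$, with compact closure in $N$. For small $\delta_0$, the elements of $\cX\setminus N'$ with $|t-t_0|\le\delta_0$ and length at most $R_2$ form a compact set of nonsingular curves. Hence, for all members of the family outside $N'$ with $|t-t_0|\le\delta_0$, the terminal arcs of length $\min(L,R_2)$ lie in a fixed compact set of nonsingular curves.

Apply $\Lambda$ to these terminal arcs, with a cutoff supported on nonsingular arcs. This lowers their levels by a fixed $\delta_1>0$, which we take small enough that $N'$ is carried into $N$. The claim follows with $\delta<\min(\delta_0,\delta_1/2)$.

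\emph{Step 4.} Given a family in $\cX_{a'}$, let $t_0$ be the infimum of the $t\ge a$ such that it can be deformed into $\cX_t$ in the manner allowed. The claim with $N=\emptyset$ rules out $t_0>a$. Applying it at $t_0=a$ proves (a).

In (b) the zigzags are isolated, hence finite in number. They are treated independently, so suppose that there is one, $z$. In Morse coordinates on $F$, write $t-a=|x_+|^2-|x_-|^2$, and let $D$ be a small disc in $\{x_+=0\}$. Follow $H_\tau$ by the contraction of $x_+$, and damp the result by a cutoff. This gives a deformation $G_\tau$ of $\cX$ which fixes $D$, does not raise levels, and has $G_1(N)\subset D$ for a neighborhood $N$ of $z$. With the claim, it shows that $\cX_a\cup\{z\}\to\cX_{a'}$ is a weak equivalence.

The double mapping cylinder of $\cX_a\leftarrow D\setminus\{z\}\to D$ is homotopy equivalent to $\cX_a$ with a cell attached. Its projection onto $\cX_a\cup\{z\}$ has the homotopy inverse $x\mapsto(G_1x,\chi(x))$, where $\chi$ is supported in $N$ and equals $1$ near $z$. This proves (b).

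For (c), take a short arc of a test path from $v$ to some $w$, missing $\Phi$. By Lemma~\ref{L:move}, every point near $v$ is joined to $w$ by such an arc. Apply (a) and Lemma~\ref{L:compare}.
\end{proof}

The \emph{edge set} consists of $u$ and the endpoints of the zigzags from $u$ which are not ordinary. These form countably many one-parameter families. So the edge set is a countable union of smooth arcs, and the coil through almost every point misses it.

\section{The case where $[\ka_1,\ka_2]$ is disjoint from $[-b,b]$}\label{S:disjoint}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
The gradient $Z$ of a Busemann function is a $C^1$ unit vector field with $|\nabla Z|\le b$ \cite{HI}. The angle measured from $Z$ lifts to a function on $M$. Along admissible curves it increases at a rate of at least $\ka_1-b>0$. So hypothesis (i) of Proposition~\ref{P:morse} holds, and infinitely many canonical subspaces are empty. Infinitely many are nonempty by Lemma~\ref{L:coil}.

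Let $\mu$ be the right side of \eqref{E:hyp}. By Lemma~\ref{L:neutral}, half-circles of curvature $\ka_2$ have $\nu\le\mu$, and those of curvature $\ka_1$ have $\mu\le\nu<\ka_1$. So the former map $[\mu,\ka_1]$ into $\R P^1\setminus(\mu,\ka_2]$, and the latter map $\R P^1\setminus(\mu,\ka_2)$ into $[\mu,\ka_1)$. Hence $\sigma_j\notin[\ka_1,\ka_2]$ for $j\ge2$. By Lemma~\ref{L:index}, every zigzag with a switch is nondegenerate of index $0$.

Suppose that the coil $c$ with $c(0)=v$ misses the edge set. Then $\cX_T$ is obtained from $\cX_0$ by attaching finitely many $0$-cells. So $\cR(v)\to\cR(c(T))$ is injective on components and on homotopy groups. By Lemma~\ref{L:coil}, $\cR(v)$ is empty or weakly contractible. Such $v$ are dense, and Lemma~\ref{L:compare}(c) extends the conclusion to all $v$.
\end{proof}

\section{The case where $(\ka_1,\ka_2)$ contains $[-b,b]$}\label{S:contains}

Assume the hypotheses of Theorem~\ref{B}(b). Then $0\le\nu/\ka<1$ for every half-circle, so
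\begin{equation}\label{E:convex}
\begin{aligned}
\sigma\le0&\ \Longrightarrow\ \sigma'\in[0,\ka_2)&&\text{if }\ka=\ka_2,\\
\sigma\ge0&\ \Longrightarrow\ \sigma'\in(\ka_1,0]&&\text{if }\ka=\ka_1.
\end{aligned}
\end{equation}
By Lemma~\ref{L:index}, a zigzag with $k\ge1$ switches is nondegenerate of index $k-1$. Geometrically, \eqref{E:convex} says that convexity passes from each envelope to the next.

\begin{lem}[strips]\label{L:strip}
Let $C\subset S$ be a closed convex set bounded by a properly embedded, piecewise smooth $C^1$ line $\Gamma$, oriented with $C$ on its right. The half-circles of curvature $\ka_2$ issuing tangentially from $\Gamma$ are embedded and pairwise disjoint, and they meet $C$ only at their initial points. Their union with $C$ is a closed convex set $C'$. Its boundary $\Gamma'$ is a line of the same kind, formed by their endpoints and tangent to them. When oriented by them, $\Gamma'$ has $C'$ on its left.

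The same holds for $\ka_1$, with left and right exchanged.
\end{lem}
\begin{proof}
Parametrize the half-circles by arc-length $\eps$ on $\Gamma$. Their normal variation solves \eqref{E:jacobi}, with initial value $0$ and initial derivative $\sigma-\ka_2<0$, where $\sigma\le0$ is the curvature of $\Gamma$. So it is negative in their interiors. By \eqref{E:convex} and \eqref{E:vel}, the endpoints move with nonzero speed, against the direction of the half-circles. They trace a piecewise smooth $C^1$ curve $\Gamma'$ of curvature $\sigma'\in[0,\ka_2)$.

Locally the half-circles are graphs which depend strictly monotonically on $\eps$. Near $\Gamma$ and $\Gamma'$ they lie to the left of these curves, since $\sigma,\sigma'<\ka_2$. So they define a map $\R\times[0,1]\to S$ which is a local homeomorphism in the interior, and which covers the left sides of $\Gamma$ and $\Gamma'$ once locally.

Glue this strip to $C$ along $\Gamma$ and pull back the metric. The resulting map to $S$ is proper, because the half-circles have bounded length. It is locally an isometry onto a convex set, because $\sigma'\ge0$. Thus any two points are joined by a shortest path, and that path maps to a geodesic of $S$. Geodesics of $S$ are embedded and determined by their endpoints. So the map is injective and its image is convex.
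\end{proof}

Let $\alpha$ be a half-circle, say of curvature $\ka_2$, and $g$ its initial tangent geodesic. Apply the lemma to the half-plane on the right of $g$. Let $U(\alpha)$ be the union of $\alpha$ and the half-circles issuing from the backward ray of $g$. It lies on the left of the $C^1$ line formed by that ray, $\alpha$, and half of $\Gamma'$. This line has nonnegative curvature, so $U(\alpha)$ is convex.

\begin{lem}[shape of the front]\label{L:front}
Zigzags from $u$ are embedded in $S$, and those ending over a compact subset of $S$ have bounded length. Each fiber of $M\to S$ contains at most two points of $\Phi$, and these are less than $2\pi$ apart.
\end{lem}
\begin{proof}
Let $\alpha$ be the half-circle of curvature $\ka_2$ issuing from $u$. Put $C_1=U(\alpha)$ and $C_{j+1}=C_j'$, using $\ka_1$ and $\ka_2$ alternately in Lemma~\ref{L:strip}. Consider a zigzag from $u$ which begins with curvature $\ka_2$. By Sturm separation, its first arc lies in $\alpha$. Its later arcs follow half-circles of the successive strips. So it is embedded, and each point of $S$ is the end of at most one such zigzag. The same holds for zigzags beginning with $\ka_1$, whence the bound of two points.

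Suppose that the closure $C_\infty$ of $\bigcup C_j$ has a boundary point $x$. Choose $x_j\in\partial C_j$ tending to $x$. Along a subsequence, the tangent geodesics at $x_j$ converge to a geodesic supporting $C_\infty$. The half-circles issuing from $x_j$ converge to one which lies in $C_\infty$ but leaves that geodesic on the other side. This is absurd, so $C_\infty=S$. By convexity, every compact set lies in some $C_j$. This bounds the number of switches, and hence the length.

Let $o$ be the base point of $u$. We show that a zigzag from $u$ never points straight at $o$. Let $x$ be a noninitial point of one of the half-circles $\alpha'$ above, say of curvature $\ka_2$, and let $g'$ be the initial tangent geodesic of $\alpha'$. Then $x$ is strictly on the left of $g'$, and $o$ is not. The tangent geodesic at $x$ supports $U(\alpha')$, so it has a backward ray of $g'$ on its left. It can therefore cross $g'$ only from right to left, that is, before reaching $x$. So its forward ray misses $o$.

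After leaving $o$, the zigzags also avoid the backward geodesic ray of $u$. Over the simply connected complement of this ray, the angle measured from the radial direction lifts to $M$. Along the zigzags it starts at $0$ and never equals $\pm\pi$. So it lies in $(-\pi,\pi)$ on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(b)]
Hypothesis (ii) of Proposition~\ref{P:morse} holds. Call $v\notin\Phi$ \emph{outer} if one of the two rays from $v$ in its fiber misses $\Phi$. By Lemma~\ref{L:front}, all lifts of a vector of $UTS$ are outer, with at most one exception. Also, every point of $\Phi$ is a limit of outer points.

If $v$ is outer, then $\cC(v)$ is contractible. Indeed, by Proposition~\ref{P:morse}(c) we may move $v$ far along its ray, say upward. As $\Phi$ is compact over compact sets, the forward coil from $v$ then misses $\Phi$. Now apply Proposition~\ref{P:morse}(a) and Lemma~\ref{L:coil}. For the downward ray, use clockwise circles.

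Let $v$ be arbitrary, and let $c$ be the coil with $c(0)=v$. Suppose first that $c(t)\in\Phi$ for negative $t$ arbitrarily close to $0$. Then $\cR(v)\ne\emptyset$, and by Lemma~\ref{L:compare}(c) every compact family in $\cR(v)$ factors through $\cR(v')$ with $v'$ outer. So $\cC(v)$ is contractible. Otherwise, Proposition~\ref{P:morse}(a) lets us replace $v$ by a point outside $\Phi$.

The sheets of two distinct ordinary zigzags from $u$ with the same endpoint are transverse. For if their covectors were proportional, the factor would be positive by \eqref{E:p}. The covector determines a zigzag backward, so one would be a terminal arc of the other, contradicting embeddedness. Thus such double points form countably many arcs. By Proposition~\ref{P:morse}(c), we may assume that $c$ misses them, as well as the edge set.

For very negative $t$, the point $c(t)$ is outer. So $\cC(v)$ is contractible unless there is a last $a<0$ with $c(a)\in\Phi$ and no point of $c((a,0])$ is outer. Assume this. Near $c(a)$, the front is the sheet of a single zigzag, with $k$ switches say. It is transverse to $c$ and to the fibers, as $p(\dot c)\ne0$ and $p(V)\ne0$.

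If $c$ had non-outer points arbitrarily near $c(a)$ on both sides, then in the limit the fiber through $c(a)$ would contain points of $\Phi$ both above and below $c(a)$. This contradicts Lemma~\ref{L:front}. So $c(t)$ is outer for $t$ slightly less than $a$. By Proposition~\ref{P:morse}, $\cC(v)$ is weakly equivalent to a contractible space with one $(k-1)$-cell attached. Hence $\cC(v)\simeq\mathbb S^{k-1}$.

Finally, for each $k\ge2$ some sheet with $k$ switches contains a point which is neither double nor in the edge set. Crossing there attaches a $(k-1)$-cell. So the space on one of the two sides is homotopy equivalent to $\mathbb S^{k-2}$ or $\mathbb S^{k-1}$.
\end{proof}

\section{The case where a bound lies in $[-1,1]$}\label{S:one}

Here we assume only that $K\le-1$. Reversing the orientation if necessary, let $|\ka_1|\le1$. We may take $\ka_2$ finite, since compact families have bounded curvature.

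Two facts about curves with $|\ka|\le1$ will be used. First, a nonzero solution of \eqref{E:jacobi} has at most one zero. Second, geodesic circles have curvature greater than $1$, so the distance $r$ from a fixed point satisfies $r''>0$ wherever $r'=0$.

Let $D$ be an open geodesic disc, large enough to contain any given compact family of curves, and let $M_D$ be the part of $M$ over $D$. By the second fact, a curve of curvature $\ka_1$ which meets $D$ crosses it once, transversally to $\partial D$. (A trapped orbit would accumulate on one with constant $r$.) Parametrize $\partial D$ counterclockwise, and let $x,y\colon M_D\to\R$ be lifts of the entry and exit points of this curve.

By the first fact, $Vx>0$ and $Vy>0$. Also, for fixed $x$, the exit point $y$ has nonzero derivative with respect to the entry angle. So $(x,y)$ identifies the space of orbits of $X_{\ka_1}$ with an open set $\Omega\subset\R^2$. Along an orbit, $m=Vy/Vx$ is a constant multiple of $\phi_+/\phi_-$, where $\phi_-$ and $\phi_+$ solve \eqref{E:jacobi} and vanish at the entry and the exit respectively. So $m$ decreases from $\infty$ to $0$ with nonzero derivative.

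Thus $(x,y,m)\colon M_D\to\Omega\times(0,\infty)$ is a diffeomorphism. For some smooth $G$, the fields $X_{\ka_1}$ and $X_{\ka_2}$ are positive multiples of
\[
-\partial_m\qquad\text{and}\qquad\partial_x+m\,\partial_y+G\,\partial_m.
\]
A curve of $\cC(v)$ contained in $D$ is therefore the $1$-jet of an increasing function $y=f(x)$ on $[x(u),x(v)]$. It has prescribed $1$-jets at the ends and satisfies $f''<G(x,f,f')$.

\begin{lem}[minima]\label{L:min}
The minimum of finitely many such functions defines an element of $\cR(v)$, which depends continuously on them.
\end{lem}
\begin{proof}
The minimum $f$ is semiconcave. So $f''$ is a measure with nonpositive singular part, and $f''<G(x,f,f')$ almost everywhere. Fill the jumps of the graph of $(f,f')$ by segments in the direction $-\partial_m$. The result is an admissible curve from $u$ to $v$. Its curvature lies in $(\ka_1,\ka_2)$ on a set of positive measure, so it is not a zigzag.

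Suppose that such functions converge uniformly, with $1$-jets in a compact subset of $M_D$. For a suitable constant $C$, the function $Cx-m$ increases at a definite rate along the curves. So their lengths are bounded. By convergence of the superdifferentials of uniformly semiconcave functions, any limit curve lies in the filled graph of the limit function. By monotonicity it traces that graph once. This proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(b) Let $g\colon(\mathbb S^n,e)\to\cC(v)$, with $n\ge1$. Define $\mu\colon(\mathbb S^n)^3\to\cR(v)$ by $\mu(p_1,p_2,p_3)=\min_ig(p_i)$. By symmetry, its restrictions to the three factors represent the same class $\alpha\in\pi_n$. The identity $\mu(p,p,e)=\mu(p,e,e)$ gives $\alpha^2=\alpha$, so $\alpha$ is trivial. Hence so is the class $\alpha^3$ of $g(p)=\mu(p,p,p)$. Now apply Lemma~\ref{L:compare}(a).

(a) Assume that also $|\ka_2|\le1$. We first show that $\cC(v)$ is connected when nonempty. Let $\ga_0,\ga_1\in\cC(v)$ correspond to $f_0,f_1$. For $\tau\in[0,1]$, follow $\ga_1$ up to time $\tau$, and then follow $X_{\ka_2}$ until $y=y(v)$.

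This height is reached inside $D$. Indeed, let $\tilde y$ be the lifted exit point for curvature $\ka_2$. It is the limit of the increasing function $y$ along an orbit of $X_{\ka_2}$. Since $V\tilde y>0$, it decreases along $\ga_1$. Hence $\tilde y(\ga_1(\tau))\ge\tilde y(v)>y(v)$.

Let $\xi(\tau)$ be the value of $x$ where the height is reached. If $\xi'(\tau)=0$ for some $\tau<1$, the point reached would move tangentially to $X_{\ka_1}$. The nonzero normal variation of the arc of curvature $\ka_2$ would then vanish at both ends, which is impossible. Moreover $\xi(1)=x(v)$, and $\xi(\tau)<x(v)$ for $\tau<1$ near $1$, because $f_1''<G$. Hence $\xi(\tau)<x(v)$ for all $\tau<1$.

Let $g_\tau$ be the function just constructed, extended by the constant $y(v)$. For $\tau<1$, the function $\min(f_0,g_\tau)$ equals $f_0$ near $[\xi(\tau),x(v)]$. So the proof of Lemma~\ref{L:min} applies, and gives a path in $\cR(v)$ from $\min(f_0,g_0)$ to $\min(f_0,f_1)$. The function $g_0$ does not depend on $f_1$. Taking $f_1=f_0$ therefore joins $f_0$ to $\min(f_0,g_0)$ as well. Thus $f_0$, and likewise $f_1$, is joined to $\min(f_0,f_1)$.

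It remains to show that at most one canonical subspace is nonempty. Let $o$ be any point behind $u$ on its geodesic. Along our curves, the distance from $o$ has positive derivative initially, and hence always, by the second fact above. So the curves avoid all such points, and they make an acute angle with the radial field from $o$. Over the complement of the backward ray from $o$, this angle lifts to $M$ and stays in $(-\pi/2,\pi/2)$. That determines the lift of the final vector.
\end{proof}

\section{Sharpness of the gradient bounds}\label{S:sharp}

Lemmas \ref{L:sing}--\ref{L:compare}, \ref{L:env}, \ref{L:index} and \ref{L:local} hold for any complete metric on the plane. We use them for perturbations of the hyperbolic metric.

\begin{lem}[detecting homology]\label{L:link}
Let $z\in\cX$ be an ordinary zigzag with $t(z)\ge0$. Let $\pi\colon(F,z)\to(\R^m,0)$ be a local submersion such that $z$ is a strict minimum of $t$ on $\pi^{-1}(0)$. For $a>t(z)$ close to $t(z)$, there is a class in $H^m(\cX_a,\cX_0)$, supported near $z$, whose value on a disc in $F$ is its local intersection number with $\pi^{-1}(0)$.
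\end{lem}
\begin{proof}
By Lemma~\ref{L:local}, $z$ is the strict minimum of $t$ on the zero set of $\pi\circ H_1$ in a small compact neighborhood $N$. So, for $a$ close to $t(z)$, the part $W$ of that set below level $a$ stays away from $\partial N$. It is closed in $\cX_a$ and misses $\cX_0$. Pull back the generator of $H^m(\R^m,\R^m\setminus0)$ by $\pi\circ H_1$, and use excision to obtain a class in $H^m(\cX_a,\cX_a\setminus W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
It suffices to make $|K+1|$ arbitrarily small. One then applies the construction to $\ka_i/\lambda$ and $\beta/\lambda^3$, for a fixed $\lambda>1$ close to $1$, and divides lengths by $\lambda$.

\emph{Choice of the index.} Take $\beta'\in(\beta_0,\beta)$ close to $\beta_0$, with corresponding numbers $\theta_i$. Imagine a zigzag along whose half-circles $K=-1$ and $K_n=\pm\beta'$. Choose the signs so that $e=-\theta_1$ on arcs of curvature $\ka_1$. On arcs of curvature $\ka_2$, let $e=\theta_2$ in the disjoint case and $e=-\theta_2$ in the symmetric case.

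Then $A=A'$, and \eqref{E:neutral} defines projective involutions with fixed points $\ka_i,\nu_i$. Since $\beta'>\beta_0$, we have $\nu_1<\nu_2<\ka_1<\ka_2$ in the disjoint case, and $\ka_1<\nu_2<\nu_1<\ka_2$ in the symmetric case. So the two pairs interlace. The involutions are thus conjugate to reflections of a circle in two diameters.

The angle between these diameters is continuous in $\beta'$ and tends to $0$ as $\beta'\downarrow\beta_0$. Choose $\beta'$ so that it is an irrational multiple of $\pi$. Then the $\sigma_j$, $j\ge2$, are dense in $\R P^1$ and avoid $\ka_1,\ka_2$. For a large even $k$, Lemma~\ref{L:index} gives an index $m$ with $0<m<k-1$.

\emph{The metric.} In the hyperbolic plane, take an ordinary zigzag $z$ with $k$ switches, from $u$ to some $v$, and a test path with $c(0)=v$.

In the symmetric case, choose them as follows. Take $k+1$ successively externally tangent circles of curvature $\ka_2$, centered on a geodesic. Let $z$ wind along them, starting and ending where the first and last circles touch a common outer tangent $g$. Let $c$ be the lift of $g$ through $u$. Both $z$ and the segment of $g$ are graphs over the line of centers, so $z$ ends on $c$. The reflection $z'$ of $z$ in $g$ is another zigzag from $u$ to $v$.

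All the arcs involved lie on distinct circles, so they meet in finitely many points. Along each half-circle of $z$, take a cutoff $\chi(s)\in[0,1]$ which vanishes near these points and is close to $1$ in $L^1$. Choose $\omega\in C_c^\infty(\R)$ with $|\omega'''|\le1$ and $\omega(x)=x^3/6$ near $0$. In Fermi coordinates, add
\[
\mp\beta'\eta^3\chi(s)\,\omega(r/\eta)
\]
to the coefficient $G$. In the symmetric case, make the mirror-image change along $z'$.

Since $K=-G_{rr}/G$, the new metric has $K=-1+O(\eta)$ and $|\nabla K|\le\beta'+O(\eta)$. Along the half-circles, the geodesic curvature is unchanged, $K=-1$, and $K_n=\pm\beta'\chi$. So $z$ remains a zigzag, and by Lemma~\ref{L:index} it is nondegenerate of index $m$.

\emph{The homology.} Apply Lemma~\ref{L:link} with $\pi=x_-$, the negative Morse coordinates. The class obtained equals $\pm1$ on the descending disc of $z$. Hence $H_m(\cX_a,\cX_0)\ne0$ for small $a>0$. Both spaces are nonempty, so they cannot both be contractible. By Lemma~\ref{L:compare}, this settles the disjoint case.

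In the symmetric case, suppose that every nonempty canonical subspace is contractible or a homotopy sphere. Using both $z$ and $z'$, we see that $H_m(\cX_a,\cX_0)$ has rank at least $2$. The exact sequence of the pair forces $\tilde H_{m-1}(\cX_0)\ne0$.

For the hyperbolic metric, $z$ has index $k-1$ by \S\ref{S:contains}. So there is a small closed ball $B\subset F$ about $z$ with $t<0$ on $\partial B$. The new metrics converge to the hyperbolic one in $C^2$ as $\eta\to0$, so this persists for small $\eta$, with $B$ parametrized by $l_0,\dots,l_{k-2}$. The maximum of $t|_B$ is then attained at an interior point $z_*$, which is an ordinary zigzag with $t(z_*)\ge0$.

Apply Lemma~\ref{L:link} to $z_*$ and to its mirror image, taking $\pi$ to be a chart. Evaluating on $B$ and on its mirror image shows that $H_{k-1}(\cX_{a'},\cX_0)$ has rank at least $2$ for a suitable $a'$. So $\tilde H_{k-2}(\cX_0)\ne0$ as well. Since $m-1<k-2$, the space $\cC(v)\simeq\cX_0$ is neither contractible nor a homotopy sphere, a contradiction.
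\end{proof}

\end{document}
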